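\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\em Proof -- }}{\hfill$\bullet$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D_Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ad}{\operatorname{ad}}
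\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Born--Oppenheimer Reduction with Coulomb-Type Interactions]
{A Short Proof of the Born--Oppenheimer Reduction for Molecules with
Coulomb-Type Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Martinez and Sordoni: near an isolated
group of electronic levels, the evolution of a molecule with Coulomb-type
interactions is given, up to $\cO(h^\infty)$, by that of a matrix of smooth
semiclassical operators. We construct directly the isometry that sends nuclear
states to molecular ones, as a series of differential operators. The cutoffs and
the normalization then act on nuclear states, where there is no singularity.
Neither a twisted pseudodifferential calculus nor a modification of the
Hamiltonian is needed.
\end{abstract}

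\maketitle

\section{Introduction}

In suitable units, the state of a molecule solves the Cauchy problem
\[
ih\partial_t\varphi=P\varphi,\qquad \varphi|_{t=0}=\varphi_0,\qquad
P=\om+Q(x)+W(x).
\]
Here $x$ is the position of the nuclei, $\om$ their kinetic energy, $W$ their
mutual repulsion, $Q(x)$ the Hamiltonian of the electrons, and $h^2$ the ratio of
the electronic mass to the nuclear one. As $h$ is small, one expects, after
M.~Born and R.~Oppenheimer \cite{BoOp}, that electrons starting in an isolated
group of $L$ levels of $Q(x)$ remain there, and that the nuclei obey a closed
equation.

Expansions to all orders were first obtained by G.~Hagedorn for coherent initial
states, with smooth \cite{Ha1} and then Coulomb \cite{Ha2} interactions. Later,
the propagator itself was compared with a reduced one, up to $\cO(h)$ by H.~Spohn
and S.~Teufel \cite{SpTe}, and up to $\cO(h^\infty)$ by A.~Martinez and
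V.~Sordoni \cite{MaSo1} (see also \cite{NeSo,So,PST}). The results to all orders
rest on a projection that almost commutes with $P$. It is built from
operator-valued symbols, and this requires $Q(x)$ to be smooth in $x$.

With Coulomb interactions, $Q(x)$ becomes smooth only after conjugation by unitary
operators $U_j(x)$, each defined for $x$ in a small open set \cite{Hu,KMSW}. In
\cite{MaSo2}, Martinez and Sordoni based a \emph{twisted} pseudodifferential
calculus on these operators and proved that, for suitably localized $\varphi_0$,
\[
e^{-itP/h}\varphi_0=\cW^*e^{-itA/h}\cW\varphi_0+\cO(\la t\ra h^\infty),
\]
where $\cW^*$ is an isometry and $A$ is a smooth $L\times L$ semiclassical system.
Their proof, the only one known to us, occupies six chapters. It modifies $Q$ so as
to make the gap global, develops the twisted calculus, constructs the projection,
derives $\cW$ and $A$ from it, and finally compares the modified evolution with the
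true one.

Our purpose is to prove the same theorem without these constructions. The twisted
calculus is needed in \cite{MaSo2} because one has to compose, invert and take
functions of operators acting on molecular states. We look instead for a map $J$
from nuclear states to molecular states such that $PJ=JA$ and $J^*J=1$. Three
observations then suffice.
\begin{itemize}
\item To any order, $J$ can be taken to be a differential operator whose
coefficients are vectors that $U_j$ makes smooth. Since $U_j$ cancels in scalar
products, $J^*J$ and $J^*PJ$ have smooth matrix coefficients.
\item All cutoffs, as well as the exact normalization, can be placed on the right
of $J$, where they act on $\C^L$-valued functions. One elliptic estimate shows that
the cutoff in momentum does not affect states of bounded energy.
\item There is no need to prove beforehand that the range of $J$ is almost
invariant. This follows at the end from the conservation of the norm.
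\end{itemize}

Several ingredients are borrowed. For smooth problems, solving $PJ=JA$ order by
order is the operator separation of variables presented in \cite{BDT}. The closest
precedent of our Section \ref{formal} is the almost isometric intertwiner that
M.~Dimassi, J.-C.~Guillot and J.~Ralston \cite{DGR} construct for magnetic Bloch
bands; see also the factorization in \cite{BFRV}. J.~Lampart and S.~Teufel
\cite{LaTe} replaced pseudodifferential operators by differential ones in order to
build the projection on fibre bundles, at any finite order and under a global gap.
Frames that the $U_j$'s make smooth come from \cite{KMSW}. What we add is that, once
combined as above, these ideas cover the singular case, with a local gap and an
error $\cO(h^\infty)$.

We treat only the main theorem of \cite{MaSo2}. When the state remains localized for
an infinite time, the uniformity in $t$ claimed there requires a proviso, which is
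used in its proof but absent from its statement. We include it (Remark
\ref{infinite}) and show that it is necessary.

\medskip\noindent
Outline of the paper:

\smallskip
Section \ref{results} contains the assumptions and the statement. In Section
\ref{sections} we describe the coefficients of $J$, and in Section \ref{formal} we
construct $J$ and $A$ to any order. Section \ref{momentum} gives the elliptic
estimate, and Section \ref{proof} completes the proof. Section \ref{complements},
which is not needed for the theorem, discusses the initial states. Appendix
\ref{standard} lists the standard facts that we use, and Appendix \ref{speed} proves
a bound on the speed of propagation.

\section{Assumptions and Main Result}\label{results}

Let $Q(x)$, $x\in\R^n$, be selfadjoint operators on a Hilbert space $\cH$, with a
common dense domain $\cD$. Let $\om=\sum_{|\alpha|\le m}c_\alpha(x;h)(hD_x)^\alpha$
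be a symmetric operator of degree\footnote{If $m=0$ nothing propagates, and Theorem
\ref{main} is immediate from Lemma \ref{frame}, with $\cW=u^*$.} $m>0$ with scalar
coefficients, and let $\omega(x,\xi;h)=\sum c_\alpha(x;h)\xi^\alpha$ be its symbol.
Throughout, $h>0$ is small, $H^s$ carries the norm $\|\la hD_x\ra^s\cdot\|$, and
estimates on operators refer to the norm between $L^2$ spaces unless otherwise
stated. The hypotheses are those of \cite[Chapter 2]{MaSo2}.

\medskip\noindent
(H1) Each derivative of each $c_\alpha$ is bounded uniformly in $(x,h)$, and
$\re\omega\ge C_0^{-1}\la\xi\ra^m-C_0$ for some $C_0\ge1$.

\medskip\noindent
(H2) The function $W\ge0$ is $\la D_x\ra^m$-compact, and $Q(x)\ge\gamma$ for some
$\gamma\in\R$ and all $x$.

\medskip
As in \cite{MaSo2}, $P$ is a selfadjoint realization of $\om+Q(x)+W(x)$ with domain
contained in $H^m(\R^n;\cH)\cap L^2(\R^n;\cD)$. We fix $L\ge1$ and $L'\ge0$, denote by
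$\lambda_1(x)\le\lambda_2(x)\le\dots$ the min-max values of $Q(x)$, and set
$\sigma_0(x)=\{\lambda_{L'+1}(x),\dots,\lambda_{L'+L}(x)\}$.

\medskip\noindent
(H3) On some bounded contractible open set $\Omega\subset\R^n$, the values
$\lambda_1(x),\dots,\lambda_{L'+L}(x)$ are discrete eigenvalues, and the distance
from $\sigma_0(x)$ to the rest of the spectrum of $Q(x)$ has a positive lower bound.
The rank $L$ spectral projection $\Pi_0(x)$ of $\sigma_0(x)$, and that of the $L'$
lower levels, are continuous on $\Omega$.

\medskip\noindent
(H4) $W$ is smooth on $\Omega$. There are an open covering
$\Omega=\Omega_1\cup\dots\cup\Omega_r$, unitary operators $U_j(x)$ ($x\in\Omega_j$)
on $\cH$ that preserve $\cD$, and a selfadjoint operator $Q_0\ge C_0$ with domain
$\cD$, such that, for each $j$:
\begin{itemize}
\item $Q_j:=U_jQU_j^{-1}$ and $U_jQ_0U_j^{-1}$ belong to
$C^\infty(\Omega_j;\cL(\cD,\cH))$;
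\item one has
\begin{equation}\label{conj}
U_j\om U_j^{-1}=\om+h\sum_{|\beta|\le m-1}\omega_{\beta,j}(x;h)(hD_x)^\beta,
\end{equation}
where $\omega_{\beta,j}Q_0^{|\beta|/m-1}\in C^\infty(\Omega_j;\cL(\cH))$, each
derivative being locally bounded, uniformly in $h$;
\item $U_jv\in C^\infty(\Omega_j;\cD)$ for all $v$ in a dense subspace
$\cH_\infty\subset\cD$ of $\cH$, independent of $j$.
\end{itemize}

\medskip
For molecules with Coulomb interactions, these hypotheses are discussed in
\cite[Chapter 12]{MaSo2}. Given an open set $\Omega'\subset\subset\Omega$ and a
(possibly $h$-dependent) state $\varphi_0$, let $T_{\Omega'}(\varphi_0)$ be the
supremum of the times $T>0$ such that, for some compact set $K_T\subset\Omega'$,
\begin{equation}\label{time}
\sup_{0\le t\le T}\|e^{-itP/h}\varphi_0\|_{L^2(K_T^c;\cH)}=\cO(h^\infty).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{MaSo2}}]\label{main}
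Assume (H1)--(H4), and let $\Omega'\subset\subset\Omega$ be open and
$g\in C_0^\infty(\R)$. There exist an orthogonal projection $\Pi_g$ on
$L^2(\R^n;\cH)$, a uniformly bounded operator $\cW:L^2(\R^n;\cH)\to L^2(\R^n;\C^L)$,
and a selfadjoint $L\times L$ matrix $A$ of $h$-admissible operators $H^m\to L^2$,
such that:
\begin{itemize}
\item[(i)] $\Pi_g\chi=\Pi_0\chi+\cO(h)$ for every $\chi\in C_0^\infty(\Omega')$.
\item[(ii)] $\cW\cW^*=1$ and $\cW^*\cW=\Pi_g$.
\item[(iii)] On $\Omega'\times\R^n$, the symbol of $A$ is
$(\omega+W){\bf I}_L+\cM(x)+hr(x,\xi;h)$, where $\cM(x)$ is a smooth matrix with
eigenvalues $\lambda_{L'+1}(x),\dots,\lambda_{L'+L}(x)$, and
$\partial^\alpha r=\cO(\la\xi\ra^{m-1})$ uniformly, for every $\alpha$.
\item[(iv)] Let $f\in C_0^\infty(\R)$ with $\supp f\subset\{g=1\}$, let
$K_0\subset\Omega'$ be compact, and let $\varphi_0$ be a normalized state with
\begin{equation}\label{loc}
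\|\varphi_0\|_{L^2(K_0^c;\cH)}+\|(1-\Pi_g)\varphi_0\|+\|(1-f(P))\varphi_0\|
=\cO(h^\infty).
\end{equation}
Then
\begin{equation}\label{sol}
e^{-itP/h}\varphi_0=\cW^*e^{-itA/h}\cW\varphi_0+\cO(\la t\ra h^\infty),
\end{equation}
uniformly for small $h$ and $t\in[0,T_{\Omega'}(\varphi_0))$. In the case
$T_{\Omega'}(\varphi_0)=+\infty$, this means uniformly on every bounded interval, and
uniformly on $[0,+\infty)$ provided that
\begin{equation}\label{unif}
\sup_{t\ge0}\|e^{-itP/h}\varphi_0\|_{L^2(\R^n\setminus\Omega';\cH)}=\cO(h^\infty).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{infinite}
The last sentence of (iv) is not in the statement of \cite{MaSo2}. The proof given
there (Chapter 8) takes the localization \eqref{time} to be uniform on the whole time
interval, which for an infinite interval amounts to assuming a bound such as
\eqref{unif}. Remark \ref{example} shows that \eqref{sol} can fail without it. When
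$T_{\Omega'}(\varphi_0)$ is finite, we prove the uniformity up to the endpoint with no
further assumption.
\end{remark}

\begin{remark}
Condition \eqref{loc} involves $\Pi_g$, so one should know that it has enough
solutions. Proposition \ref{states} shows that $\cW^*$ sends to a solution every
nuclear state that is localized in $\Omega'$ and in energy.
\end{remark}

\section{Regular Sections}\label{sections}

We begin with two direct consequences of the assumptions. First, \eqref{conj} is an
identity on $C_0^\infty(\Omega_j;\cD)$. For $v$ in this space, $w=U_j^{-1}v$ has
compact support in $\Omega$, and $\om w$, $Qw$, $Ww$ are in $L^2$. Hence $w\in H^m$,
$w$ lies in the domain of $P^*=P$, and
\begin{equation}\label{Pj}
U_jPU_j^{-1}v=P_jv,\qquad
P_j:=\om+W+Q_j+h\sum_{|\beta|\le m-1}\omega_{\beta,j}(hD_x)^\beta .
\end{equation}

Second, $(Q_j(x)-z)^{-1}$ is smooth with values in $\cL(\cH,\cD)$ as long as $z$ avoids
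the spectrum. In particular the min-max values are continuous. By (H3), near any point
of $\Omega$, a fixed circle $\Gamma$ then encloses $\sigma_0(x)$ and leaves the rest of
the spectrum outside. Integrating the resolvent over $\Gamma$, we get
$U_j\Pi_0U_j^{-1}\in C^\infty(\Omega_j;\cL(\cH,\cD))$.

\begin{definition}
Let $\mathcal K$ be $\cH$ or $\cD$. A function $b(x;h)\in\cL(\C^L,\mathcal K)$,
$x\in\Omega$, is a \emph{regular section} with values in $\mathcal K$ if, for every
$j$, $U_jb\in C^\infty(\Omega_j;\cL(\C^L,\mathcal K))$ and each derivative of $U_jb$ is
locally bounded, uniformly in $h$. We denote by $\Diff(\mathcal K)$ the space of the
operators $\sum_{|\alpha|\le\mu}b_\alpha(x;h)(hD_x)^\alpha$ on
$C_0^\infty(\Omega;\C^L)$ whose coefficients are such sections ($\mu$ is arbitrary, but
independent of $h$). We write $\Diff$ for the analogous space with smooth $L\times L$
matrices as coefficients, subject to the same bounds.
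\end{definition}

If $b$ and $b'$ are regular sections, then the matrix $b^*b'=(U_jb)^*(U_jb')$ is smooth.
Together with Leibniz' rule, this gives
\begin{equation}\label{rules}
\Diff(\mathcal K)\cdot\Diff\subset\Diff(\mathcal K),\qquad
\Diff(\cH)^*\cdot\Diff(\cH)\subset\Diff,
\end{equation}
where the star denotes the formal adjoint. Moreover, $Q$ maps $\Diff(\cD)$ into
$\Diff(\cH)$, and $\Pi_0$ preserves both spaces.

\begin{lemma}\label{frame}
There is an $h$-independent regular section $u$ with values in $\cD$ such that $u^*u=1$
and $uu^*=\Pi_0$. The matrix $\cM:=u^*Qu$ is smooth and Hermitian, its eigenvalues are
$\lambda_{L'+1},\dots,\lambda_{L'+L}$, and $Qu=u\cM$.
\end{lemma}
\begin{pf}
For $v\in\cH_\infty$, every $U_j\Pi_0v=(U_j\Pi_0U_j^{-1})U_jv$ is smooth with values in
$\cD$. By density, the vectors $\Pi_0(x)v$ span $\Ran\Pi_0(x)$. The Gram--Schmidt
process therefore gives regular orthonormal frames of $\Ran\Pi_0$ near each point. The
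transition matrices $b^*b'$ between two such frames are smooth, so these frames define
a smooth Hermitian vector bundle over $\Omega$. As $\Omega$ is contractible, this bundle
has a global smooth orthonormal frame $u$. The assertions on $\cM$ follow at once.
\end{pf}

In the next lemma and in Section \ref{formal}, $B\equiv B'$ means that
$B-B'\in h\Diff(\cH)$.

\begin{lemma}\label{two}
(a) If $B\in\Diff(\cD)$, then $PB\equiv QB+B(\om+W)$.

(b) If $R\in\Diff(\cH)$, there is $Z\in\Diff(\cD)$ with $\Pi_0Z=0$ and
$QZ-Z\cM\equiv(1-\Pi_0)R$.
\end{lemma}
\begin{pf}
(a) On $\Omega_j$, set $B_j=U_jB$. By \eqref{Pj},
\[
h^{-1}U_j\big(PB-QB-B(\om+W)\big)
=h^{-1}[\om+W,B_j]+\sum_\beta\omega_{\beta,j}(hD_x)^\beta B_j .
\]
Since $\om+W$ is scalar, the right-hand side is a semiclassical differential operator
with coefficients in $C^\infty(\Omega_j;\cL(\C^L,\cH))$, whose derivatives are locally
bounded uniformly in $h$. Multiply these coefficients by $U_j^{-1}$, which is strongly
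continuous by the last condition in (H4). We obtain continuous coefficients for
$h^{-1}(PB-QB-B(\om+W))$ on $\Omega_j$. An operator determines its coefficients, so they
agree on the overlaps and define regular sections.

(b) For a regular section $b$ with values in $\cH$, we use the classical formula
(cf.\ \cite{Ro})
\[
\tilde b=\frac1{2\pi i}\oint_\Gamma(Q-z)^{-1}(1-\Pi_0)\,b\,(z-\cM)^{-1}\,dz .
\]
The operator $(Q-z)^{-1}(1-\Pi_0)$ is holomorphic inside $\Gamma$. So, if
$\cM(x)e=\lambda e$, Cauchy's formula gives $\tilde be=(Q-\lambda)^{-1}(1-\Pi_0)be$.
Thus $\tilde b$ does not depend on $\Gamma$, $\Pi_0\tilde b=0$, and
$Q\tilde b-\tilde b\cM=(1-\Pi_0)b$. Applying $U_j$ under the integral, we see that
$\tilde b$ is regular with values in $\cD$. For $R=\sum b_\alpha(hD_x)^\alpha$, we take
$Z=\sum\tilde b_\alpha(hD_x)^\alpha$ and use $[(hD_x)^\alpha,\cM]\in h\Diff$.
\end{pf}

\section{Construction of an Intertwining Operator}\label{formal}

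\begin{proposition}\label{series}
There exist $X_k\in\Diff(\cD)$ and symmetric $Y_k\in\Diff$ ($k\ge1$) such that, for every
$N\ge1$, the operators
\[
J_N=u+\sum_{1\le k<N}h^kX_k,\qquad A_N=\om+W+\cM+\sum_{1\le k<N}h^kY_k
\]
satisfy
\begin{equation}\label{ind}
J_N^*J_N-1\in h^N\Diff,\qquad PJ_N-J_NA_N\in h^N\Diff(\cH).
\end{equation}
\end{proposition}
\begin{pf}
The case $N=1$ follows from Lemmas \ref{frame} and \ref{two}(a). Suppose that
$J_N^*J_N=1+h^NS$ and $PJ_N-J_NA_N=h^NR$, with $S=S^*\in\Diff$ and $R\in\Diff(\cH)$. Set
$J_{N+1}=J_N+h^NX$ and $A_{N+1}=A_N+h^NY$. By \eqref{rules} and Lemma \ref{two}(a),
\eqref{ind} holds at rank $N+1$ as soon as
\[
S+u^*X+X^*u=0,\qquad R+QX-X\cM\equiv uY .
\]
With $Z$ given by Lemma \ref{two}(b), we take
\[
X=-Z-\tfrac12uS,\qquad Y=u^*(R+QX-X\cM).
\]
The first condition holds because $u^*Z=0$. The second holds because
\[
R+QX-X\cM-uY=(1-\Pi_0)(R+QX-X\cM)=(1-\Pi_0)R-QZ+Z\cM\equiv0 .
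\]

It remains to make $Y$ symmetric. By \eqref{ind} at rank $N+1$, we have
$J_{N+1}^*PJ_{N+1}-A_N-h^NY\in h^{N+1}\Diff$. The first two terms are symmetric, so
$Y-Y^*\in h\Diff$. Hence \eqref{ind} still holds with $X_N=X$ and
$Y_N=\frac12(Y+Y^*)$.
\end{pf}

\section{A Bound on the Nuclear Momentum}\label{momentum}

The orders of $X_k$ and $Y_k$ grow with $k$, so a cutoff in momentum is necessary. We now
show that it is harmless at bounded energy. Choose $\Lambda>0$ with
$\supp g\subset[-\Lambda,\Lambda]$, and set $E=\mathbf 1_{[-\Lambda,\Lambda]}(P)$. By (H1),
there is $\rho>0$ such that
\begin{equation}\label{rho}
\re\omega(x,\xi;h)-|\gamma|-\Lambda-2\ge\la\xi\ra^m/(2C_0)\qquad\text{for }|\xi|\ge\rho .
\end{equation}
Let $\theta_0\in C_0^\infty(\R^n;[0,1])$ be equal to $1$ near $\{|\xi|\le\rho\}$.

\begin{proposition}\label{high}
If $b$ is a regular section with values in $\cH$, supported in a fixed compact subset of
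$\Omega$, then $E\,b\,(1-\theta_0(hD_x))=\cO(h^\infty)$.
\end{proposition}
\begin{pf}
We solve $(P-z)w=b\,(1-\theta_0(hD_x))\psi$ approximately, with $w$ holomorphic in the disc
$|z|<\Lambda+2$, and then integrate in $z$. By a partition of unity, we may assume that $b$
is supported in a compact set $K\subset\Omega_j$.

Let $\Sigma$ be the space of smooth functions $c(x,\xi,z;h)\in\cL(\C^L,\cH)$ that are
holomorphic in this disc, are supported in $\{x\in K,\ |\xi|\ge\rho\}$, and are such that
each $\partial_x^\alpha c$ is bounded uniformly in all the variables. For $c\in\Sigma$, the
Fourier transform in $x$ satisfies $\hat c(\eta,\xi)=\cO(\la\eta\ra^{-n-1})$. Therefore
$\Op(c)=(2\pi)^{-n}\int e^{ix\eta}\,\hat c(\eta,hD_x)\,d\eta$ is uniformly bounded.

Replacing $hD_x$ by $\xi+hD_x$ in \eqref{Pj}, we get
\[
e^{-ix\xi/h}(P_j-z)e^{ix\xi/h}=p+hF,\qquad p=\omega(x,\xi;h)+W(x)+Q_j(x)-z .
\]
Here $F$ is a differential operator in $x$. Its coefficients are linear combinations, with
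bounded factors, of terms $c_\alpha\xi^\nu$ with $|\nu|<m$ and $\omega_{\beta,j}\xi^\nu$ with
$|\nu|\le|\beta|$. Set $q=Q_0+\la\xi\ra^m$. The spectral theorem gives
$\|Q_0^{1-k/m}\la\xi\ra^kq^{-1}\|\le1$ for $0\le k\le m$. So, by (H1) and (H4), both $p$ and
the coefficients of $F$, once multiplied on the right by $q^{-1}$, are uniformly bounded on
$K$ together with each of their $x$-derivatives.

For $x\in K$ and $|\xi|\ge\rho$, \eqref{rho} and (H2) show that $p^{-1}$ exists and is
$\cO(\la\xi\ra^{-m})$. Then $Q_jp^{-1}=1-(\omega+W-z)p^{-1}$ is uniformly bounded, and hence so
is $qp^{-1}$. Since $qp^{-1}$ is the inverse of $pq^{-1}$, its $x$-derivatives are uniformly
bounded too. It follows that $qp^{-1}$ and $Fp^{-1}=(Fq^{-1})(qp^{-1})$ map $\Sigma$ into
itself.

Now take $c=(1-\theta_0(\xi))U_jb\in\Sigma$ and $e=p^{-1}\sum_{k=0}^{N-1}(-hFp^{-1})^kc$, so that
\[
(p+hF)e=c-h^N(-Fp^{-1})^Nc .
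\]
For $\psi\in\mathcal S(\R^n;\C^L)$, we have $\Op(e)\psi\in C_0^\infty(\Omega_j;\cD)$. By
\eqref{Pj}, the function $w(z)=U_j^{-1}\Op(e)\psi$, which is holomorphic with values in $L^2$,
satisfies
\[
(P-z)w(z)=b\,(1-\theta_0(hD_x))\psi+\cO(h^N\|\psi\|).
\]
On the circle $|z|=\Lambda+1$, the operator $(P-z)^{-1}E$ has norm at most $1$, and its integral
is $-2\pi iE$. Apply it to both sides and integrate. Since $\oint Ew(z)\,dz=0$, we obtain
$Eb\,(1-\theta_0(hD_x))\psi=\cO(h^N\|\psi\|)$.
\end{pf}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Definition of the operators}
Choose $\chi_0,\chi_1,\chi_2\in C_0^\infty(\Omega;[0,1])$ and
$\theta_1,\theta_2\in C_0^\infty(\R^n;[0,1])$ with $\chi_0=1$ near $\overline{\Omega'}$,
$\chi_{k+1}=1$ near $\supp\chi_k$, and $\theta_{k+1}=1$ near $\supp\theta_k$. The operators
\[
\Theta_k=\chi_k\,\theta_k(hD_x)\,\chi_k
\]
are selfadjoint, belong to $\Psi^{-\infty}$ (see Appendix \ref{standard}), and map $L^2$ into
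$C_0^\infty(\Omega)$. In particular, $B\Theta_k=\cO(1)$ for every $B\in\Diff(\cH)$.

Outside $\Omega$, extend $u$ by any constant isometry $\C^L\to\cH$. No regularity is needed
there. We define $V$ and $A$ by Borel summation,
\begin{equation}\label{VA}
V\sim u+\sum_{k\ge1}h^kX_k\Theta_2,\qquad
A\sim\om+\chi_2(W+\cM)+\sum_{k\ge1}h^k\Theta_2Y_k\Theta_2 .
\end{equation}
That is, the $k$-th terms are kept only for $h\le h_k$, where $h_k\to0$ so fast that the first
series is asymptotic in operator norm and the second one in $\Psi^{-\infty}$.

The operator $A$ belongs to $\Psi^m$ and is a bounded symmetric perturbation of $\om$. It is
therefore $h$-admissible and selfadjoint on $H^m$, and (iii) holds. Since $V=u+\cO(h)$ and
$u^*u=1$, we can set
\[
\cW=(V^*V)^{-1/2}V^*,\qquad \Pi_g=\cW^*\cW .
\]
Then $\cW\cW^*=1$, so $\Pi_g$ is an orthogonal projection and (ii) holds. Moreover
$\Pi_g=uu^*+\cO(h)$, which gives (i). For (iv), we need two lemmas.

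\begin{lemma}\label{identities}
For every $N\ge1$,
\begin{align}
V\Theta_1&=J_N\Theta_1+\cO(h^N),\label{id1}\\
PJ_N\Theta_1&=VA\Theta_1+\cO(h^N),\label{id2}\\
(V^*V)^{-1/2}\Theta_1&=\Theta_1+\cO(h^\infty).\label{id3}
\end{align}
\end{lemma}
\begin{pf}
For $B\in\Diff$, the operator $(1-\Theta_2)B\Theta_1$ is in $h^\infty\Psi^{-\infty}$ by (A1), and
its range consists of functions supported in $\supp\chi_2$. Thus a factor $\Theta_2$ standing
to the left of $B\Theta_1$ can be erased, up to $\cO(h^\infty)$, even when it is preceded by an
element of $\Diff$ or $\Diff(\cH)$. In view of \eqref{VA}, this gives
\[
VB\Theta_1=J_NB\Theta_1+\cO(h^N),\qquad A\Theta_1=A_N\Theta_1+\cO(h^N),
\]
and in particular \eqref{id1}. By \eqref{ind}, up to $\cO(h^N)$, we then have
\[
PJ_N\Theta_1=J_NA_N\Theta_1=VA_N\Theta_1=VA\Theta_1 .
\]
Likewise, since $X_k^*J_N\in\Diff$, we have, up to $\cO(h^N)$,
\[
V^*V\Theta_1=V^*J_N\Theta_1
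=\Big(u^*J_N+\sum_{1\le k<N}h^k\Theta_2X_k^*J_N\Big)\Theta_1
=J_N^*J_N\Theta_1=\Theta_1 .
\]
Finally, \eqref{id3} follows by applying $s^{-1/2}-1=-(s+s^{1/2})^{-1}(s-1)$ to $s=V^*V$.
\end{pf}

\begin{lemma}\label{errors}
Let $C$ be $1-\Theta_1$ or $h^{-1}[A,\Theta_1]$. Then, uniformly for $\varphi\in\Ran E$,
\[
\|C^*V^*\varphi\|=\cO\big(\|(1-\chi_0)\varphi\|+h^\infty\|\varphi\|\big).
\]
\end{lemma}
\begin{pf}
In both cases $C$ belongs to $\Psi^0$ (because $\Theta_1$ is scalar) and is negligible near
$\supp\chi_0\times\supp\theta_0$. Up to $\cO(h^N)$, $\chi_0VC$ is a finite sum of terms $bC'$.
Here $b$ is a regular section supported in $\supp\chi_1$, and $C'$ is $\chi_0C$ or
$\chi_0(hD_x)^\alpha\Theta_2C$. Now $\theta_0(hD_x)C'=\cO(h^\infty)$ by (A1), while
$Eb\,(1-\theta_0(hD_x))=\cO(h^\infty)$ by Proposition \ref{high}. Hence
$E\chi_0VC=\cO(h^\infty)$. We conclude by taking the adjoint and writing
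$\varphi=\chi_0E\varphi+(1-\chi_0)\varphi$.
\end{pf}

\subsection*{The reduced evolution}
Let $\varphi_0$ be as in (iv), and set
\[
\varphi(t)=e^{-itP/h}\varphi_0,\qquad \psi(t)=e^{-itA/h}\cW\varphi_0,\qquad
\ell(t)=\sup_{0\le s\le t}\|(1-\chi_0)\varphi(s)\|.
\]
Since $Ef(P)=f(P)$, \eqref{loc} gives $\varphi(t)=E\varphi(t)+\cO(h^\infty)$, uniformly for
$t\in\R$. We compare both $\cW\varphi(t)$ and $\psi(t)$ with $v(t)=\Theta_1V^*E\varphi(t)$, which
is a $C^1$ function with values in $H^m$. First, by \eqref{id3} and Lemma \ref{errors},
\begin{equation}\label{close}
\cW\varphi(t)=(V^*V)^{-1/2}\big(\Theta_1+(1-\Theta_1)\big)V^*E\varphi(t)+\cO(h^\infty)
=v(t)+\cO(\ell(t)+h^\infty).
\end{equation}
Next, $EP$ is bounded, so \eqref{id1} and \eqref{id2} give
$(EP)V\Theta_1=EVA\Theta_1+\cO(h^\infty)$. Taking the adjoint and using Lemma \ref{errors} again,
we find
\[
ih\partial_tv=\Theta_1V^*PE\varphi=Av+[\Theta_1,A]V^*E\varphi+\cO(h^\infty)
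=Av+\cO(h\ell(t)+h^\infty).
\]
Duhamel's formula, together with \eqref{close} at times $0$ and $t$, yields
\begin{equation}\label{reduced}
\|\cW\varphi(t)-\psi(t)\|=\cO\big(\la t\ra(\ell(t)+h^\infty)\big)\qquad(t\ge0).
\end{equation}
Finally, $\cW^*$ is an isometry, $\|\varphi(t)\|=1$ and $\|\psi(t)\|=\|\Pi_g\varphi_0\|$. Therefore
\begin{align*}
\|\varphi(t)-\cW^*\psi(t)\|^2
&=1-\|\psi(t)\|^2-2\re\la\cW\varphi(t)-\psi(t),\psi(t)\ra\\
&\le\|(1-\Pi_g)\varphi_0\|^2+2\|\cW\varphi(t)-\psi(t)\|.
\end{align*}
By \eqref{loc} and \eqref{reduced}, this proves \eqref{sol} on any time interval on which
$\ell(t)=\cO(h^\infty)$ uniformly.

That is the case on $[0,T]$ for every $T<T_{\Omega'}(\varphi_0)$, by \eqref{time}, and on
$[0,+\infty)$ under \eqref{unif}. If $T_{\Omega'}(\varphi_0)$ is finite, take $\tau$ as in
Proposition \ref{finite}, and $T<T_{\Omega'}(\varphi_0)$ with $T+\tau\ge T_{\Omega'}(\varphi_0)$.
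That proposition, applied to $E\varphi(T)$, gives $\ell(T+\tau)=\cO(h^\infty)$. The proof of
Theorem \ref{main} is complete.\hfill$\bullet$

\section{Complements on the Initial States}\label{complements}

\begin{proposition}\label{states}
Let $f$ be as in Theorem \ref{main}, let $K\subset\Omega'$ be compact, and let
$\psi_0\in L^2(\R^n;\C^L)$ be normalized, with
$\|\psi_0\|_{L^2(K^c)}+\|(1-f(A))\psi_0\|=\cO(h^\infty)$. Then $\varphi_0=\cW^*\psi_0$ satisfies
\eqref{loc} for every compact neighborhood $K_0\subset\Omega'$ of $K$.
\end{proposition}
\begin{pf}
Clearly $\Pi_g\varphi_0=\varphi_0$. By \eqref{rho} and (A4), $(1-\Theta_k)\psi_0=\cO(h^\infty)$ for
$k=0,1$. So Lemma \ref{identities} gives
$\varphi_0=V\psi_0+\cO(h^\infty)=J_N\Theta_1\psi_0+\cO(h^N)$. As $J_N$ is local and $\Theta_1$ is
pseudolocal, $\varphi_0$ is $\cO(h^\infty)$ outside $K_0$.

For the localization in energy, let $z$ be non-real and bounded. By \eqref{id1} and \eqref{id2},
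\[
V\Theta_1(A-z)^{-1}\Theta_0-(P-z)^{-1}V\Theta_1\Theta_0
=(P-z)^{-1}V[A,\Theta_1](A-z)^{-1}\Theta_0+\cO(h^N|\im z|^{-2}).
\]
Choose a cutoff $\Theta$ of the same form as the $\Theta_k$'s, nested between $\Theta_0$ and
$\Theta_1$. Then $(1-\Theta)\Theta_0$ and $[A,\Theta_1]\Theta$ are $\cO(h^\infty)$. Up to
$\cO(h^\infty|\im z|^{-2})$, we may thus replace $(A-z)^{-1}$, on the right-hand side, by
$(-\ad_\Theta)^N(A-z)^{-1}$, where $\ad_\Theta B=[\Theta,B]$. This operator is
$\cO(h^N|\im z|^{-N-1})$, since $\ad_\Theta^kA=\cO(h^k)$ for $k\ge1$. Now (A3) gives
$f(P)V\Theta_1\Theta_0=V\Theta_1f(A)\Theta_0+\cO(h^\infty)$. Applying this to $\psi_0$, we get
$f(P)\varphi_0=\varphi_0+\cO(h^\infty)$.
\end{pf}

\begin{remark}\label{example}\rm
The proviso \eqref{unif} cannot be dropped, even for smooth interactions. Take $n=2$, $\cH=\C^2$,
$\om=-h^2\Delta$, $W=0$, $L=1$, $L'=0$, and
\[
Q(x)=\begin{pmatrix}0&\beta(x_2)\\ \beta(x_2)&-\tanh x_1\end{pmatrix},
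\]
where $\beta$ is real, smooth and bounded, and vanishes exactly for $x_2\le0$. The two levels meet
only on the half-line $\{x_1=0,\ x_2\le0\}$. Let $\Omega'\subset\subset\Omega$ be horseshoe-shaped
sets that stay away from it and contain the points $x_\pm=(\pm1,-1)$. Then (H1)--(H4) hold, with
$U_1=1$. The range of $\Pi_0$ is $\C e_1$ near $x_-$ and $\C e_2$ near $x_+$.

Let $\varphi_0=e^{ix_1/\sqrt h}\alpha(x)e_1$, with $\alpha\in C_0^\infty$ normalized and supported
close to $x_-$, and let $f=1$ near $0$. Since $P^k\varphi_0=\cO(h^k)$ for all $k$, we have
$(1-f(P))\varphi_0=\cO(h^\infty)$. Near $\supp\alpha$, $\Pi_0$ commutes exactly with $P$, so all the
formal corrections to $\Pi_0$ vanish there, in \cite{MaSo2} as well as here. Thus \eqref{loc} holds.

For $0\le t\le h^{-1/2}$, Taylor's formula in $th$ shows that $e^{ith\Delta}\alpha$ is
$\cO(h^\infty)$ outside $\supp\alpha$. As $Qe_1=0$ for $x_2\le0$, Duhamel's formula then gives
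\[
e^{-itP/h}\varphi_0
=e^{ix_1/\sqrt h-it}\,(e^{ith\Delta}\alpha)(x_1-2t\sqrt h,x_2)\,e_1+\cO(h^\infty).
\]
Hence $T_{\Omega'}(\varphi_0)=+\infty$. At $t=h^{-1/2}$, however, the state lies near $x_+$ and on
the upper level, so (i) forces $\Pi_ge^{-itP/h}\varphi_0=\cO(h)$. Therefore \eqref{sol} fails at this
time, for any choice of operators satisfying (i) and (ii).
\end{remark}

\appendix

\section{Standard Semiclassical Calculus}\label{standard}

Let $S^\mu$ be the space of $h$-dependent symbols $a$, with values in the $L\times L$ matrices, such
that $\partial^\alpha a=\cO(\la\xi\ra^\mu)$ uniformly on $\R^{2n}$ for every $\alpha$. Let $\Psi^\mu$
be the space of the corresponding operators
\[
\Op(a)\psi(x)=(2\pi h)^{-n}\iint e^{i(x-y)\xi/h}a(x,\xi;h)\psi(y)\,dy\,d\xi,
\]
and let $\Psi^{-\infty}=\bigcap_\mu\Psi^\mu$. The elements of $\Psi^m$ are $h$-admissible in the sense
of \cite[Appendix A]{MaSo2}. An operator is \emph{negligible} on an open subset of $\R^{2n}$ if its
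symbol is $\cO(h^\infty)$ there, together with all its derivatives. We use the following textbook
facts \cite[Chapters 7--8]{DiSj}, whose proofs are the same for scalar and for matrix symbols.

\medskip\noindent
(A1) The elements of $\Psi^\mu$ are uniformly bounded from $H^{s+\mu}$ to $H^s$. If $a\in S^\mu$ and
$b\in S^\nu$, the symbol of $\Op(a)\Op(b)$ is asymptotic in $S^{\mu+\nu}$ to
$\sum_\alpha(-ih)^{|\alpha|}\partial_\xi^\alpha a\,\partial_x^\alpha b/\alpha!$. In particular, if $b$
is scalar, the commutator lies in $h\Psi^{\mu+\nu}$. Also, for $\chi,\theta\in C_0^\infty$, a product
lies in $h^\infty\Psi^{-\infty}$ if one factor is $\theta(hD_x)\chi$ and another is negligible near
$\supp\chi\times\supp\theta$.

\medskip\noindent
(A2) Under (H1), $\om$ is selfadjoint on $H^m$ and satisfies G\aa rding's inequality
$\|\varphi\|_{H^{m/2}}^2\le C\la(\om+C)\varphi,\varphi\ra$, with $C$ independent of $h$.

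\medskip\noindent
(A3) (Helffer--Sj\"ostrand formula.) Every $f\in C_0^\infty(\R)$ has an extension
$\tilde f\in C_0^\infty(\C)$ with $\bar\partial\tilde f=\cO(|\im z|^\infty)$, and
$f(B)=\pi^{-1}\int\bar\partial\tilde f(z)(B-z)^{-1}\,d\re z\,d\im z$ for every selfadjoint $B$.

\medskip\noindent
(A4) (Used only in Section \ref{complements}.) Let $A=\Op(a)\in\Psi^m$ be selfadjoint, with
$\re a\ge C^{-1}\la\xi\ra^m-C$, and let $f\in C_0^\infty(\R)$. Then $f(A)\in\Psi^{-\infty}$, and $f(A)$
is negligible on any open set where $\re a\ge1+\max\supp f$.

\section{Finite Speed of Propagation}\label{speed}

The next result serves only to reach the endpoint $T_{\Omega'}(\varphi_0)$. It is a qualitative form
of \cite[Theorem B.1]{MaSo2}; see also \cite{APSS}. We prove it with a Combes--Thomas weight
\cite{CoTh} of size $h^{-N}$.

\begin{proposition}\label{finite}
There exists $\tau>0$ such that, uniformly for $|t|\le\tau$ and $\varphi\in\Ran E$,
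\[
\|(1-\chi_0)e^{-itP/h}\varphi\|\le\|\varphi\|_{L^2(\R^n\setminus\Omega';\cH)}+\cO(h^\infty\|\varphi\|).
\]
\end{proposition}
\begin{pf}
Let $H=\kappa(P)$, where $\kappa\in C_0^\infty(\R;\R)$ and $\kappa(s)=s$ on $[-\Lambda,\Lambda]$. Then
$e^{-itP/h}\varphi=e^{-itH/h}\varphi$, so it suffices to prove that
$(1-\chi_0)e^{-itH/h}\mathbf 1_{\Omega'}=\cO(h^\infty)$. Let $d\in C^\infty(\R^n;[0,1])$ be equal to $0$
on $\Omega'$ and to $1$ on $\supp(1-\chi_0)$.

Multiplication by $d$ preserves the domain of $P$, and $\ad_dP=\ad_d\om$. The operator $\ad_d^k\om$ is
$\cO(h^k)$ from $H^{m/2}$ to $H^{-m/2}$. By (A2) and (H2), for bounded $z$, $(P-z)^{-1}$ is
$\cO(|\im z|^{-1})$ from $H^{-m/2}$ to $H^{m/2}$. Iterating
$\ad_d(P-z)^{-1}=-(P-z)^{-1}(\ad_d\om)(P-z)^{-1}$, we get
$\ad_d^k(P-z)^{-1}=\cO(h^k|\im z|^{-k-1})$. Hence $\ad_d^kH=\cO(h^k)$ by (A3).

Fix $c$ with $\|\ad_dH\|\le(c-1)h$. Given $N\ge1$, set $\mu=N\ln(1/h)$. Taylor's formula in $\mu$ gives
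\[
e^{\mu d}He^{-\mu d}-H=\sum_{k=1}^{N+1}\frac{\mu^k}{k!}\ad_d^kH+\cO\big(e^\mu(\mu h)^{N+2}\big).
\]
Since $e^\mu=h^{-N}$, the norm of this operator is at most $c\mu h$ for $h$ small enough (depending on
$N$). By Gronwall's lemma, $\|e^{\mu d}e^{-itH/h}e^{-\mu d}\|\le e^{c\mu|t|}$. For
$|t|\le\tau:=1/(2c)$, which does not depend on $N$, we obtain
\[
\|(1-\chi_0)e^{-itH/h}\mathbf 1_{\Omega'}\|\le e^{-\mu}e^{c\mu|t|}\le h^{N/2},
\]
and the result follows.
\end{pf}

\end{document}
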